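\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\gve}{\varepsilon}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\coC}{{}^{\mathrm{co}\,C}\!}
\DeclareMathOperator{\Hom}{Hom}
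\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\title[One-sided quantum homogeneous spaces]{One-sided quantum homogeneous spaces and Masuoka's problem on Hopf modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that faithful flatness of a Hopf algebra with bijective antipode over a coideal subalgebra is not a left-right symmetric property. Over any field, we construct a residually finite-dimensional Hopf domain which is free as a left module, but not flat as a right module, over a right coideal subalgebra. This gives a negative answer to Masuoka's question of 1994 on the projectivity of relative Hopf modules. The construction starts from an arbitrary homogeneous space and makes it affine on one side; it is controlled by Maurer-Cartan forms of differential calculi. We also settle the two-sided version of the question proposed by Skryabin: there is a cosemisimple Hopf algebra which is free of rank three on both sides over a coideal subalgebra and has relative Hopf modules that are not flat.
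\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An equivariant coherent sheaf on a homogeneous space of an algebraic group is a vector bundle, and it is determined by its fibre at the base point. In noncommutative geometry, the group becomes a Hopf algebra $H$ with bijective antipode, the space becomes a right coideal subalgebra $A\subseteq H$, and the stabiliser becomes the coalgebra $C=H/HA^+$. Equivariant sheaves now come in two kinds, the left and the right relative Hopf modules, which form categories ${}_A\cM^H$ and $\cM_A^H$. By a theorem of Takeuchi \cite{Tak79}, taking the fibre is an equivalence $\cM_A^H\cong\cM^C$ whenever $H$ is faithfully flat as a left $A$-module. Faithful flatness, which classically expresses that the space is affine, is therefore part of the usual definition of a \emph{quantum homogeneous space}. It underlies, for example, the classification of covariant differential calculi on such spaces \cite{Her,HecKol}, as well as its recent extension to Hopf algebroids \cite{KowWeb}.

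Takeuchi's theorem does not say that Hopf modules are vector bundles, that is, projective over $A$. Neither does it say whether the side on which flatness is imposed matters. Three questions arise from this.
\begin{itemize}
\item[(Q1)] If $H$ is left faithfully flat over $A$, is every non-zero object of ${}_A\cM^H$ a projective generator as an $A$-module?
\item[(Q2)] If $H$ is left faithfully flat over $A$, is it right faithfully flat over $A$?
\item[(Q3)] If $H$ is left and right faithfully flat over $A$, are all objects of ${}_A\cM^H$ and $\cM_A^H$ projective over $A$?
\end{itemize}
The first was asked by Masuoka \cite[Question~1.9]{Mas94}. All three are discussed, and left open, in Skryabin's study of Takeuchi's correspondence \cite{Skr25a}, where it is also shown that a positive answer to (Q1) would imply one to (Q2).

Many special cases are known to have a positive answer. Projectivity holds for central subalgebras \cite[Thm.~5]{Tak79}, for Hopf subalgebras \cite[Thm.~4]{Doi}, and for finite-dimensional coideal subalgebras of weakly finite Hopf algebras \cite[Thm.~6.1]{Skr07}. Symmetry holds if $C$ is a quotient Hopf algebra \cite{Schn90}, if $A$ is a subbialgebra \cite[Cor.~1.8]{Schn92}, and if $H$ has cocommutative coradical \cite{Mas91}. Skryabin \cite[Thm.~8.6]{Skr25a} answers (Q3) affirmatively when $A$ has finite weak global dimension or $C$ has finite global dimension; see also \cite{Skr26} for recent flatness results under restrictions on $H$. In the negative direction, Schauenburg \cite{Scha} and Skryabin \cite{Skr25b} used free Hopf algebras to find Hopf subalgebras over which faithful flatness fails. In those examples it fails on both sides, so the hypothesis of (Q1)--(Q3) is not met.

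The purpose of this paper is to answer all three questions in the negative. For the first two, we prove the following, see Theorem~\ref{thm:main}.

\begin{theorem*}
Over any field, there are a Hopf algebra $H$ with bijective antipode and a right coideal subalgebra $A\subseteq H$ such that $H$ is free as a left $A$-module and not flat as a right $A$-module. Both ${}_A\cM^H$ and $\cM_A^H$ contain objects which are finitely presented and not flat over $A$. Moreover, $H$ is a residually finite-dimensional domain.
\end{theorem*}

In particular, $H$ is weakly finite, a condition which rules out the examples of \cite[Thm.~0.1]{Skr25b}.

The method comes from the theory of covariant calculi. Kowalzig and Weber \cite[\S3.2]{KowWeb}, extending a theorem of Woronowicz \cite{Wor}, describe a covariant calculus by the kernel of its Maurer-Cartan form, which is a left ideal contained in the augmentation ideal. We use the Hopf algebra case of this description in the opposite direction. A stabiliser $C=H/I$ is given by such a left ideal $I$, and the colinear maps from a $C$-comodule to $H$ correspond to the solutions of a linear differential equation in the associated calculus. To prove that there are no solutions, one need not know $C$ explicitly. It is enough to find a few derivations whose Maurer-Cartan forms annihilate the generators of $I$, and on a free product of algebras derivations are easy to write down.

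This is set up in \S\ref{sec:prelim}. We call a non-zero finite-dimensional right $C$-comodule \emph{negative} if it has no non-zero colinear map to $H$, the model being the line bundle $\cO(-1)$ on the projective line. After collecting what we need about free Hopf algebras in \S\ref{sec:free}, we obtain in \S\ref{sec:onesided} a general embedding result, see Theorem~\ref{thm:embedding}.

\begin{theorem*}
Every pair $(H_0,C_0)$ of a Hopf algebra and a left module factor coalgebra embeds into a pair $(H,C)$ such that $H$ is left faithfully coflat over $C$ and every negative $C_0$-comodule is still negative over $C$.
\end{theorem*}

One may compare this with Jouanolou's device \cite{Jou} of replacing a projective variety by an affine bundle over it. In commutative geometry, $\cO(-1)$ acquires sections in this process. With free variables it does not, and the surviving negative comodule prevents flatness on the right. The first theorem follows by starting from the projective line.

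Question (Q3) is dealt with in \S\ref{sec:twosided} by an explicit example, see Theorem~\ref{thm:twosided}.

\begin{theorem*}
There are a finitely presented cosemisimple complex Hopf algebra $H$ and a right coideal subalgebra $A\subseteq H$ such that $H$ is free of rank three both as a left and as a right $A$-module, while ${}_A\cM^H$ and $\cM_A^H$ contain objects which are not flat over $A$.
\end{theorem*}

Here $H$ is the quantum group of a bilinear form on $\C^3$; there is also a version in which $H$ is a residually finite-dimensional domain. The rank cannot be lowered (Remark~\ref{rem:rank}), and a cosemisimple Hopf algebra cannot be a counterexample to (Q2) (Proposition~\ref{prop:coss}). Let us point out that our counterexample to (Q2) is not finitely generated and has an antipode of infinite order. We make no claim about noetherian or involutory Hopf algebras.

\subsection*{Notation}
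We work over a field $\Bbbk$, and all Hopf algebras have bijective antipode $S$. We write $\Delta h=h_{(1)}\otimes h_{(2)}$, a superscript $+$ indicates the kernel of the counit, and $*$ is the free product of algebras. Comodules are right comodules unless stated otherwise. A finite-dimensional comodule is always equipped with a basis $(e_j)$, and its \emph{matrix} $c$ is defined by $e_j\mapsto\sum_ie_i\otimes c_{ij}$. A linear map $\varphi$ from a comodule with matrix $c'$ to one with matrix $c$ is thus colinear if and only if $\varphi c'=c\varphi$. Linear maps such as $\Delta$ and $S$ are applied to matrices entrywise, and $\T$ denotes transposition. For a matrix $u$ over $H$, we let $u_{[1]}=(u_{ij}\otimes1)$ and $u_{[2]}=(1\otimes u_{ij})$. The matrix of an $H$-comodule then satisfies $\Delta u=u_{[1]}u_{[2]}$ and $Su=u^{-1}$.

\section{Coideal subalgebras, Maurer-Cartan forms, and Hopf modules}
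\label{sec:prelim}

In this section, we recall Takeuchi's correspondence and derive two criteria, one which excludes flatness on the right and one which ensures faithful flatness on the left.

\subsection{Takeuchi's correspondence}
By a \emph{pair} $(H,C)$ we mean a Hopf algebra $H$ together with a quotient $C=H/I$, where $I$ is both a left ideal and a coideal. The projection is written $h\mapsto\bar h$. It turns $H$ into a left and a right $C$-comodule, and every $H$-comodule into a $C$-comodule. In particular, $\Bbbk$ is the $C$-comodule with matrix $\bar1$. The subspace
\[
A=\coC H:=\{h\in H\mid \bar h_{(1)}\otimes h_{(2)}=\bar1\otimes h\}
\]
is a right coideal subalgebra, that is, a subalgebra with $\Delta A\subseteq A\otimes H$. One says that $H$ is \emph{left faithfully coflat} over $C$ if the cotensor product $-\bx_CH$ is exact and faithful on $\cM^C$. Right faithful coflatness is defined in the same way, and is equivalent to $H$ being an injective cogenerator of $\cM^C$. The following combines results of Takeuchi \cite{Tak79} and of Masuoka and Wigner \cite[Thm.~2.1]{MasWig}; see \cite[Thm.~1.11]{Mas94} and \cite[Thm.~1.7 and \S2]{Skr25a} for this formulation.

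\begin{theorem}
\label{thm:Tak}
For a Hopf algebra $H$, the assignments $A\mapsto H/HA^+$ and $C\mapsto\coC H$ are mutually inverse bijections between the right coideal subalgebras over which $H$ is left (resp.\ right) faithfully flat and the pairs $(H,C)$ in which $H$ is left (resp.\ right) faithfully coflat over $C$. In the left case, $H$ is a projective generator as a left $A$-module, and $-\bx_CH\colon\cM^C\to\cM_A^H$ is an equivalence.
\end{theorem}

For an $H$-comodule $X$ and a $C$-comodule $Y$, the tensor product $X\otimes Y$ is a $C$-comodule by means of $x\otimes y\mapsto x_{(0)}\otimes y_{(0)}\otimes x_{(1)}y_{(1)}$. If $X$ is finite-dimensional, let $X^\vee$ be its dual for which $\mathrm{ev}\colon X\otimes X^\vee\to\Bbbk$ and $\mathrm{coev}\colon\Bbbk\to X^\vee\otimes X$ are $H$-colinear. We shall use the standard adjunctions
\begin{equation}
\label{eq:adj}
\Hom^C(X,Y)\cong\Hom^H(X,Y\bx_CH),\qquad
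\Hom^C(X\otimes Y,Y')\cong\Hom^C(Y,X^\vee\otimes Y').
\end{equation}

\subsection{Maurer-Cartan forms of derivations}
Let $\partial$ be a derivation from $H$ to an arbitrary $H$-bimodule. Its \emph{Maurer-Cartan form} is the linear map
\[
\varpi_\partial(h):=\partial(h_{(1)})S(h_{(2)}).
\]
The next lemma is the mirror image of the computation in \cite[\S3.2]{KowWeb}. No covariance of the bimodule is needed for it.

\begin{lemma}
\label{lem:MC}
For $g,h\in H$, one has
\begin{gather}
\label{eq:MC1}
\partial h=\varpi_\partial(h_{(1)})h_{(2)},\qquad
\partial(Sh)=-S(h_{(1)})\varpi_\partial(h_{(2)}),\\
\label{eq:MC2}
\varpi_\partial(gh)=\varpi_\partial(g)\gve(h)+g_{(1)}\varpi_\partial(h)S(g_{(2)}).
\end{gather}
In particular, $H^+\cap\ker\varpi_\partial$ is a left ideal of $H$.
\end{lemma}

\begin{proof}
The first identity follows from the antipode axiom. Differentiating $S(h_{(1)})h_{(2)}=\gve(h)1$ gives $\partial(Sh_{(1)})h_{(2)}=-S(h_{(1)})\partial h_{(2)}$, and convolution with $S$ from the right yields the second. For \eqref{eq:MC2}, apply the Leibniz rule to $\partial(g_{(1)}h_{(1)})S(h_{(2)})S(g_{(2)})$.
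\end{proof}

\begin{definition}
Let $(H,C)$ be a pair, with $C=H/I$. A derivation $\partial$ of $H$ is a \emph{$C$-derivation} if $\varpi_\partial(I)=0$. In this case, we regard $\varpi_\partial$ as a map on $C$.
\end{definition}

By Lemma~\ref{lem:MC}, this condition only has to be checked on generators of $I$ as a left ideal. The basic example is the covariant calculus attached to $I$, namely
\[
\Omega:=C^+\otimes H,\qquad g(c\otimes h)g':=g_{(1)}c\otimes g_{(2)}hg',\qquad
\dd h:=\bar h_{(1)}\otimes h_{(2)}-\bar1\otimes h.
\]
The map $\dd$ is a derivation, being the commutator with $\bar1\otimes1$ in the larger bimodule $C\otimes H$. From the definitions, one reads off
\begin{equation}
\label{eq:can}
\ker\dd=A,\qquad \varpi_\dd(h)=\big(\bar h-\gve(h)\bar1\big)\otimes1,\qquad H^+\cap\ker\varpi_\dd=I.
\end{equation}

Now let $M$ be an $m$-dimensional $C$-comodule with matrix $c$. For a $C$-derivation $\partial$ and a row $h\in H^{1\times m}$, put
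\[
\nabla_\partial h:=\partial h+h\,\varpi_\partial(c).
\]

\begin{lemma}
\label{lem:flat}
Let $g\in H^{1\times m}$. If the map $M\to H$, $e_j\mapsto g_j$, is $C$-colinear, then $\nabla_\partial(Sg)=0$ for every $C$-derivation $\partial$. Conversely, $\nabla_\dd(Sg)=0$ implies that this map is $C$-colinear.
\end{lemma}

\begin{proof}
Colinearity means that the elements
\[
\kappa_j:=\textstyle\sum_ig_i\otimes c_{ij}-g_{j(1)}\otimes\bar g_{j(2)}\in H\otimes C^+
\]
vanish. By \eqref{eq:MC1}, the $j$-th entry of $\nabla_\partial(Sg)$ is the image of $\kappa_j$ under $a\otimes b\mapsto S(a)\varpi_\partial(b)$. This proves the first claim. For $\partial=\dd$, the latter map is $S\otimes\id$ followed by the Galois map
\[
H\otimes C^+\to C^+\otimes H,\qquad a\otimes b\mapsto a_{(1)}b\otimes a_{(2)},
\]
which has the inverse $b\otimes a\mapsto a_{(2)}\otimes S^{-1}(a_{(1)})b$. This proves the second.
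\end{proof}

\begin{definition}
A non-zero finite-dimensional $C$-comodule $M$ is called \emph{negative} for the pair $(H,C)$ if $\Hom^C(M,H)=0$.
\end{definition}

By Lemma~\ref{lem:flat}, it is equivalent to require that $\nabla_\dd\colon H^{1\times m}\to\Omega^{1\times m}$ be injective.

\subsection{Hopf modules defined by colinear maps}
\label{sec:matrices}
Let $(H,C)$ be a pair and $A=\coC H$. Consider $H$-comodules $X,X'$ of dimensions $n,n'$ and with matrices $u,u'$, along with a $C$-colinear map $\varphi\colon X'\to X$. By \eqref{eq:MC1}, we have
\begin{equation}
\label{eq:du}
\dd u=\varpi_\dd(\bar u)\,u,\qquad \dd(u^{-1})=-u^{-1}\varpi_\dd(\bar u).
\end{equation}
Since $\varphi\bar u'=\bar u\varphi$, the matrix
\begin{equation}
\label{eq:f}
f:=u^{-1}\varphi u'
\end{equation}
satisfies $\dd f=0$, and hence has entries in $A$. The module of columns $A^{n\times1}$ is an object of $\cM_A^H$ with coaction $a\mapsto u_{[2]}\Delta(a)$, and the module of rows $A^{1\times n}$ is an object of ${}_A\cM^H$ with coaction $a\mapsto\Delta(a)u_{[2]}^{-1}$; likewise for $X'$. As $\Delta f=u_{[2]}^{-1}f_{[1]}u'_{[2]}$, multiplication by $f$ is colinear in both cases. We thus obtain Hopf modules
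\[
L_\varphi:=A^{n\times1}/fA^{n'\times1}\in\cM_A^H,\qquad
N_\varphi:=A^{1\times n'}/A^{1\times n}f\in{}_A\cM^H,
\]
both finitely presented over $A$.

\begin{proposition}
\label{prop:nonflat}
If the cokernel of $\varphi$ is negative, then $H$ is not flat as a right $A$-module, and neither $N_\varphi$ nor $L_\varphi$ is flat over $A$.
\end{proposition}

\begin{proof}
Let $\tau\colon X\to M$ be the cokernel, and let $m$ and $c$ be the dimension and the matrix of $M$. A row $a\in H^{1\times n}$ satisfies $af=0$ if and only if $au^{-1}\varphi=0$, that is, if and only if $a=h\tau u$ for some $h\in H^{1\times m}$. The matrix $\tau u$ is right invertible over $H$, so $h$ is unique. From $\tau\bar u=c\tau$ and \eqref{eq:du}, we get
\[
\dd(h\tau u)=(\nabla_\dd h)\,\tau u.
\]
If $a$ has entries in $A$, it follows that $\nabla_\dd h=0$, and therefore $h=0$.

Thus right multiplication by $f$ is injective on $A^{1\times n}$, whereas on $H^{1\times n}=H\otimes_AA^{1\times n}$ its kernel is isomorphic to $H^{1\times m}$. In other words, $\Tor_1^A(H,N_\varphi)\cong H^{1\times m}\neq0$, so that neither $H_A$ nor $N_\varphi$ is flat. The injectivity also says that $\Hom_A(L_\varphi,A)=0$. Since $L_\varphi\otimes_A\Bbbk\cong M\neq0$, the finitely presented module $L_\varphi$ is not projective, and hence not flat.
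\end{proof}

\subsection{A criterion for faithful coflatness}

\begin{definition}
Let $(H,C)$ be a pair. An \emph{augmented comodule} $(Y,\lambda)$ is a finite-dimensional $C$-comodule $Y$ with a $C$-colinear surjection $\lambda\colon Y\to\Bbbk$. A \emph{cover} of $(Y,\lambda)$ is a finite-dimensional $H$-comodule $W$ with a $C$-colinear surjection $\tau\colon W\to Y$ such that $\lambda\tau$ is $H$-colinear.
\end{definition}

\begin{proposition}
\label{prop:coflat}
Assume that every augmented comodule has a cover. Then every finite-dimensional $C$-comodule is a quotient of a finite-dimensional $H$-comodule, and $H$ is left faithfully coflat over $C$.
\end{proposition}

\begin{proof}
For the first claim, cover $Y\oplus\Bbbk$, augmented by the second projection. By \eqref{eq:adj}, we then have $Y\bx_CH\neq0$ for every $Y\neq0$. The functor $-\bx_CH$ is left exact and preserves directed unions, so it remains to see that it preserves any surjection $q\colon Y\to Y''$ of finite-dimensional comodules.

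Let $X$ be a finite-dimensional $H$-subcomodule of $Y''\bx_CH$, and let $\varphi\colon X\to Y''$ be the $C$-colinear map corresponding to its inclusion. Put $\psi:=(\id\otimes\varphi)\circ\mathrm{coev}\colon\Bbbk\to X^\vee\otimes Y''$, and form the pullback
\[
Y':=\{(y,a)\in(X^\vee\otimes Y)\oplus\Bbbk\mid(\id\otimes q)(y)=\psi(a)\}.
\]
The second projection makes $Y'$ an augmented comodule. A cover of it consists of a $C$-colinear map $\tau_1\colon W\to X^\vee\otimes Y$ and an $H$-colinear surjection $\tau_2\colon W\to\Bbbk$ with $(\id\otimes q)\tau_1=\psi\tau_2$. The $C$-colinear map
\[
\varphi':=(\mathrm{ev}\otimes\id)\circ(\id\otimes\tau_1)\colon X\otimes W\to Y
\]
then satisfies $q\varphi'=\varphi\circ(\id\otimes\tau_2)$. Since $\id\otimes\tau_2\colon X\otimes W\to X$ is an $H$-colinear surjection, naturality of \eqref{eq:adj} shows that $X$ lies in the image of $Y\bx_CH$.
\end{proof}

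\section{Free Hopf algebras}
\label{sec:free}

Covers will be adjoined by taking free products with the Hopf algebras described in this section.

\subsection{Generators and derivations}
For $n\geq2$, let $F_n$ be the algebra generated by the entries of $n\times n$ matrices $v_m=(v^m_{ij})$, $m\in\mathbb{Z}$, subject to
\begin{equation}
\label{eq:Fn}
v_mv_{m+1}^\T=1=v_{m+1}^\T v_m.
\end{equation}
It is a Hopf algebra in which each $v_m$ is the matrix of a comodule and $Sv_m=v_{m+1}^\T$. This is the free Hopf algebra with bijective antipode on a matrix coalgebra \cite{Tak71,Scha}: for any $n$-dimensional comodule with matrix $u$ over a Hopf algebra $H$, there is a unique Hopf algebra map $F_n\to H$ with $v_0\mapsto u$. Writing
\[
\Phi(x):=(x^{-1})^\T,\qquad\Phi^{-1}(x)=(x^\T)^{-1},
\]
we see from \eqref{eq:Fn} that algebra maps $F_n\to R$ correspond to those $x\in M_n(R)$ for which all iterates $\Phi^m(x)$, $m\in\mathbb{Z}$, exist.

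Let $G_n:=F_n*\Bbbk\langle t_1,\ldots,t_n\rangle$. With $t$ the column of the $t_i$, consider
\begin{equation}
\label{eq:w}
w:=\begin{pmatrix}1&0\\ t&v_0\end{pmatrix},
\end{equation}
whose rows and columns are numbered $0,\ldots,n$. The formulas $\Delta w=w_{[1]}w_{[2]}$, $\gve(t)=0$, and $St=-v_0^{-1}t$ extend the Hopf algebra structure from $F_n$ to $G_n$. The antipode is bijective because the entries of $v_0^{-1}t$ again generate $G_n$ freely over $F_n$.

\begin{lemma}
\label{lem:der}
The values of a derivation of $G_n$ on the entries of $v_0$ and $t$ can be prescribed arbitrarily, in any $G_n$-bimodule $\mathcal{E}$.
\end{lemma}

\begin{proof}
Derivations correspond to algebra sections of the square-zero extension $G_n\oplus\mathcal{E}\to G_n$. A square matrix over $G_n\oplus\mathcal{E}$ is invertible as soon as its image over $G_n$ is. Hence all iterates $\Phi^m(x)$ exist for any lift $x$ of $v_0$.
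\end{proof}

\subsection{Normal forms}
We call the entries of $w$ in the rows $1,\ldots,n-2$ the \emph{marked generators} of $G_n$. Bases of free Hopf algebras were found in \cite{Nic,Scha,Chi} by means of the diamond lemma. We need a variant which keeps track of the marked generators.

\begin{lemma}
\label{lem:normal}
Let $H$ be an algebra, let $G$ be the free product of a family of algebras of the form $G_n$, and put $H'=H*G$. Let $Z\subseteq G$ be the span of all marked generators and $H_Z\subseteq H'$ the subalgebra generated by $H$ and $Z$.
\begin{enumerate}
\item Multiplication identifies $H_Z$ with $\bigoplus_{r\geq0}(H\otimes Z)^{\otimes r}\otimes H$, and $H_Z$ is a direct summand of $H'$ as an $H$-bimodule.
\item There are an algeb'ra $Q$ and algebra maps $j_1,j_2\colon H'\to Q$ whose equaliser is $H_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each factor $G_n$, set $p(m)=n$ if $m$ is even and $p(m)=n-1$ if $m$ is odd. Let the \emph{weight} of the letter $v^m_{ij}$ be the number of indices among $i,j$ that equal $p(m)$, and give the letters $t_i$ weight zero. Compare words first by length and then lexicographically by their sequences of weights. This is a semigroup partial order with the descending chain condition. The defining relations and their leading words are
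\begin{align}
\label{eq:r1}
\alpha^m_{ij}&:=\textstyle\sum_lv^m_{il}v^{m+1}_{jl}-\delta_{ij},
&&v^m_{i,p(m)}\,v^{m+1}_{j,p(m)},\\
\label{eq:r2}
\beta^m_{ij}&:=\textstyle\sum_lv^m_{li}v^{m-1}_{lj}-\delta_{ij},
&&v^m_{p(m),i}\,v^{m-1}_{p(m),j}.
\end{align}
As $p(m)\neq p(m\pm1)$, two leading words of the same type do not overlap. With $p=p(m)$ and $p'=p(m+1)$, the overlaps of \eqref{eq:r1} followed by \eqref{eq:r2} are the words $v^m_{ip}v^{m+1}_{p'p}v^m_{p'j}$. In the free algebra, one has
\[
\textstyle\sum_l\alpha^m_{il}v^m_{lj}=\sum_av^m_{ia}\beta^{m+1}_{aj}.
\]
The summands with $l=p'$ and with $a=p$ have the overlap as their leading word. The other summands on the left have leading word $v^m_{ip}v^{m+1}_{lp}v^m_{lj}$, which is smaller at the second letter. The other summands on the right have leading word $v^m_{ia}v^{m+1}_{p'a}v^m_{p'j}$, which is smaller at the first. Hence this ambiguity is resolvable relative to the order. The substitution $v^m_{ij}\mapsto v^{-m}_{ji}$ preserves weights and interchanges the two types of relations, so the same holds for the overlaps of \eqref{eq:r2} followed by \eqref{eq:r1}. By the diamond lemma \cite[Thm.~1.2]{Ber}, the \emph{normal} words, that is, those containing no leading word, form a basis of $G$. Every word in the marked generators is normal.

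Now let $\tilde G$ be presented by two copies of the generators and relations of $G$, where the two copies of each marked generator are identified. A leading word contains at most one marked letter. A new ambiguity would therefore be an overlap of two leading words in a marked letter $v^0_{ij}$. Since $i\leq n-2$, this letter does not occur in a leading word \eqref{eq:r2}. It occurs as the second letter in \eqref{eq:r1} only if $j=p(-1)$, and as the first letter only if $j=p(0)$. So there are no new ambiguities, and the normal words form a basis of $\tilde G$. Each of the two natural maps $G\to\tilde G$ sends normal words injectively to normal words, and the only words lying in both images are those in the marked generators.

Finally, choose a basis of $H$ containing $1$. The free products $H*G$ and $Q:=H*\tilde G$ have bases consisting of the alternating products of basis elements $\neq1$ of their two factors. The subalgebra $H_Z$ is spanned by the products in which no unmarked letter of $G$ occurs. It is therefore the free product of $H$ with the tensor algebra of $Z$, and the remaining products span a complementary $H$-subbimodule. This proves (i). The two induced maps $H'\to Q$ agree on the products of the first kind, and they send those of the second kind injectively to two disjoint sets of basis elements. This proves (ii).
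\end{proof}

\subsection{Residual finite-dimensionality}
The next lemma is only needed for the ring-theoretic properties of our examples.

\begin{lemma}
\label{lem:rfd}
Let $R$ be the free product of a free algebra and a family of algebras of the form $F_n$. Then $R$ is a residually finite-dimensional domain.
\end{lemma}

\begin{proof}
Let $R^+$ be the kernel of the augmentation $\gve$ which extends the counits and kills the free generators. Assume first that $\Bbbk$ is infinite, and fix one factor $F_n$. For subspaces $N_0\subseteq N\subseteq R$, say that $x\in M_n(\End N)$ \emph{agrees with $v_m$ on $N_0$} if each $x_{ij}$ acts on $N_0$ as left multiplication by $v^m_{ij}$. We claim the following. Given integers $a\leq b$ and a finite-dimensional $N_0$, every sufficiently large finite-dimensional $N$ carries matrices $x_a,\ldots,x_b$ such that $x_{m+1}=\Phi(x_m)$ and $x_m$ agrees with $v_m$ on $N_0$.

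This is clear for $a=b$. To pass from $b$ to $b+1$, define $N_{s+1}$ as the sum of $N_s$ and all $v^m_{ij}N_s$ with $a\leq m\leq b+1$, and apply the claim to $N_\ell$, where $\ell=b-a+1$. The matrices which agree with $v_b$ on $N_\ell$ form an affine space. Those for which the first $b-a$ iterates of $\Phi^{-1}$ exist form a non-empty open subset of it. So do the invertible ones, since $v_b$ is injective on $N_\ell^n$. Choose a new $x_b$ in both subsets and put $x_m:=\Phi^{m-b}(x_b)$ for $a\leq m\leq b+1$. If $x_b$ agrees with $v_b$ on $N_{s+1}$, then $x_b^{-1}$ and $v_b^{-1}$ coincide on $N_s^n$, because $v_b^{-1}=v_{b+1}^\T$ maps $N_s^n$ into $N_{s+1}^n$. Thus $x_{b+1}$ agrees with $v_{b+1}$ on $N_s$. The same argument for the transposes passes from $x_m$ to $x_{m-1}$, again lowering the index $s$ by one. The claim follows.

Let $0\neq y\in R$, written as a polynomial in finitely many generators, and let $N_0$ be spanned by $1$ and all subwords of its monomials. Apply the claim, with a common $N$ and with $a\leq0\leq b$, to the factors occurring in $y$. Represent the free generators occurring in $y$ by operators on $N$ which agree with them on $N_0$. The value of the polynomial at these operators sends $1$ to $y$. Hence $y$ defines a non-zero rational function, with values in $\End N$, on the affine space parametrising the matrices $x_0$ and the values of the free generators. For finite $\Bbbk$, such a non-zero rational function is defined over $\Bbbk$ as well, as one sees by arguing over an infinite extension field.

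Let $(\cO,\mathfrak{m})$ be the local ring of this affine space at the point given by $\gve$. As $\Phi^{\pm1}$ are regular at the identity matrix and fix it, the generic matrices define an algebra map $R\to\End N\otimes\cO$, where the unused factors act by $\gve$. It maps $R^+$ into $\End N\otimes\mathfrak{m}$ and does not kill $y$. By Krull's intersection theorem, $y$ survives in $\End N\otimes\cO/\mathfrak{m}^r$ for some $r$. So $R$ is residually finite-dimensional and $\bigcap_r(R^+)^r=0$.

Let $R_0$ be the free algebra on the free generators and on the entries of the matrices $v_0-1$. A matrix congruent to $1$ modulo a nilpotent ideal is inverted by a geometric series. This shows both that $R_0/(R_0^+)^r\to R/(R^+)^r$ is surjective and that it has a left inverse. The associated graded algebra of $R$ is therefore free, and $R$ is a domain.
\end{proof}

\section{One-sided quantum homogeneous spaces}
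\label{sec:onesided}

\subsection{Adjoining covers}
We write $(H,C)\subseteq(H',C')$ for pairs $C=H/I$ and $C'=H'/I'$ if $H$ is a Hopf subalgebra of $H'$ and $I'\cap H=I$. Then $C$ is a subcoalgebra of $C'$, so $C$-comodules are $C'$-comodules. The following proposition is the main step of the construction.

\begin{proposition}
\label{prop:step}
For every pair $(H,C)$, there is a pair $(H',C')$, where $H'$ is the free product of $H$ with a family of Hopf algebras of the form $G_n$, such that
\begin{enumerate}
\item $(H,C)\subseteq(H',C')$;
\item every augmented $C$-comodule has a cover with respect to $(H',C')$;
\item every negative comodule for $(H,C)$ is negative for $(H',C')$.
\end{enumerate}
\end{proposition}

Let us first define $(H',C')$ and then construct the two derivations on which the proof rests. Choose a representative $(Y,\lambda)$ of each isomorphism class of augmented $C$-comodules. To it we attach the following data, suppressing the dependence on $(Y,\lambda)$ in the notation.

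Put $n:=\dim Y+1$, and choose a basis $y_0,\ldots,y_{n-2}$ of $Y$ with $\lambda(y_j)=\delta_{0j}$. Since $\lambda$ is colinear, row $0$ of the matrix $c$ of $Y$ is $(\bar1,0,\ldots,0)$. Lift $c$ to a matrix $\tilde c$ over $H$. Take a new copy of $G_n$, let $W$ be its comodule with basis $e_0,\ldots,e_n$ and matrix $w$ as in \eqref{eq:w}, and define
\[
\tau\colon W\to Y,\qquad\tau(e_j)=y_j\ \text{ for }j\leq n-2,\qquad\tau(e_{n-1})=\tau(e_n)=0.
\]
Row $0$ of $\tau w$ is $(1,0,\ldots,0)$, and the other entries of $\tau w$ are exactly the marked generators of this copy of $G_n$. Finally, set
\[
\rho:=\tau w-\tilde c\,\tau.
\]

Let $H'$ be the free product of $H$ and all these $G_n$. It is a Hopf algebra with bijective antipode. Let $I'$ be the left ideal of $H'$ generated by $I$ and the entries of all the matrices $\rho$. We have $\gve(\rho)=0$ and
\[
\Delta\rho\equiv\rho_{[1]}w_{[2]}+\tilde c_{[1]}\rho_{[2]}\pmod{I\otimes H+H\otimes I}.
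\]
Hence $I'$ is a coideal, and $C':=H'/I'$ defines a pair $(H',C')$. We let $Z$ and $H_Z$ be as in Lemma~\ref{lem:normal}, and $(\Omega,\dd)$ continues to denote the calculus of $(H,C)$. Consider the $H'$-bimodule $\Omega':=H'\otimes_H\Omega\otimes_HH'$. By Lemma~\ref{lem:normal}\,(i), it contains
\begin{equation}
\label{eq:bigraded}
H_Z\otimes_H\Omega\otimes_HH_Z=\bigoplus_{a,b\geq0}\Omega^{a,b},\qquad
\Omega^{a,b}:=(H\otimes Z)^{\otimes a}\otimes\Omega\otimes(Z\otimes H)^{\otimes b},
\end{equation}
as a subspace. In particular, $\Omega=\Omega^{0,0}\subseteq\Omega'$.

\begin{lemma}
\label{lem:two}
There are $C'$-derivations $\partial_1$ and $\partial_2$ of $H'$ such that
\begin{enumerate}
\item $\partial_1$ takes values in $\Omega'$, restricts to $\dd$ on $H$, and satisfies $\partial_1(Z)\subseteq\Omega^{0,0}\oplus\Omega^{0,1}$;
\item $\ker\partial_2=H_Z$.
\end{enumerate}
\end{lemma}

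\begin{proof}
A derivation of a free product can be chosen independently on each factor. By Lemma~\ref{lem:der}, there is thus a derivation $\partial_1\colon H'\to\Omega'$ which extends $\dd$, vanishes on the last two rows of each $w$, and satisfies
\begin{equation}
\label{eq:d1}
\partial_1(\tau w)=\varpi_\dd(c)\,\tau w.
\end{equation}
In row $0$, both sides of \eqref{eq:d1} vanish since $\varpi_\dd(\bar1)=0$. The other rows prescribe the values on the marked generators, and these values lie in $\Omega^{0,0}\oplus\Omega^{0,1}$. On $H$, the Maurer-Cartan form of $\partial_1$ is $\varpi_\dd$, so it kills $I$. Moreover,
\[
\varpi_{\partial_1}(\tau w)=\partial_1(\tau w)\,w^{-1}=\varpi_\dd(c)\,\tau=\varpi_{\partial_1}(\tilde c\,\tau),
\]
so it kills the entries of $\rho$. By Lemma~\ref{lem:MC}, it kills $I'$.

For (ii), take $j_1,j_2\colon H'\to Q$ as in Lemma~\ref{lem:normal}\,(ii). Let $H'$ act on $Q$ through $j_1$ from the left and through $j_2$ from the right. Then $\partial_2:=j_1-j_2$ is a derivation with kernel $H_Z$. Its Maurer-Cartan form vanishes on $H$, and $\varpi_{\partial_2}(\tau w)=\partial_2(\tau w)w^{-1}=0$. Again, Lemma~\ref{lem:MC} shows that it kills $I'$.
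\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
If $h\in I'\cap H$, then $h\in H^+$ and $\varpi_\dd(h)=\varpi_{\partial_1}(h)=0$, so $h\in I$ by \eqref{eq:can}. This proves (i). Over $C'$, we have $\tau\bar w=c\tau$ by the definition of $I'$, so the surjection $\tau$ is $C'$-colinear. The map $\lambda\tau$ is $H'$-colinear because row $0$ of $w$ is $(1,0,\ldots,0)$. This proves (ii).

For (iii), let $M$ be negative for $(H,C)$, with dimension $m$ and matrix $c^M$. Consider a $C'$-colinear map $M\to H'$, given by a row $g$, and put $h:=Sg$. By Lemma~\ref{lem:flat},
\begin{equation}
\label{eq:ode}
\partial_ih+h\,\varpi_{\partial_i}(c^M)=0,\qquad i=1,2.
\end{equation}
The entries of $c^M$ lie in $C$, on which $\varpi_{\partial_2}$ vanishes. Hence $\partial_2h=0$, and the entries of $h$ belong to $H_Z$. Suppose that $h\neq0$, and let
\[
0\neq h^{\mathrm{top}}\in(H\otimes Z)^{\otimes r}\otimes H^{1\times m}
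\]
be its component of highest degree $r$ in $Z$. For $i=1$, all terms of \eqref{eq:ode} have entries in the subspace \eqref{eq:bigraded}, and we determine their components in $\Omega^{r,0}$.

Apply the Leibniz rule to a product $h_0z_1h_1\cdots z_sh_s$, where $h_l\in H$, $z_l\in Z$, and $s\leq r$. Differentiating $h_l$ gives an element of $\Omega^{l,s-l}$. By Lemma~\ref{lem:two}\,(i), differentiating $z_l$ gives an element of $\Omega^{l-1,s-l}\oplus\Omega^{l-1,s-l+1}$. So the only contribution to $\Omega^{r,0}$ occurs for $s=r$, from differentiating the last factor $h_r$. Similarly, only $h^{\mathrm{top}}$ contributes to the component of $h\,\varpi_\dd(c^M)$ in $\Omega^{r,0}$. This component of \eqref{eq:ode} therefore reads
\[
(\id\otimes\nabla_\dd)(h^{\mathrm{top}})=0\quad\text{in }(H\otimes Z)^{\otimes r}\otimes\Omega^{1\times m}.
\]
As $M$ is negative for $(H,C)$, the map $\nabla_\dd$ is injective. Hence $h^{\mathrm{top}}=0$, a contradiction. We conclude that $g=0$.
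\end{proof}

\subsection{The general case}
The coalgebra $C'$ has new comodules, which need covers in their turn. Iterating the construction takes care of them.

\begin{theorem}
\label{thm:embedding}
Every pair $(H_0,C_0)$ is contained in a pair $(H,C)$ with the following properties, where $A:=\coC H$.
\begin{enumerate}
\item $H$ is the free product of $H_0$ with a family of Hopf algebras of the form $G_n$.
\item $H$ is left faithfully coflat over $C$ and a projective generator as a left $A$-module. Moreover, $C=H/HA^+$ and $\cM_A^H\cong\cM^C$.
\item Every negative comodule for $(H_0,C_0)$ is negative for $(H,C)$.
\item If $(H_0,C_0)$ has a negative comodule, then $H$ is not flat as a right $A$-module, and both ${}_A\cM^H$ and $\cM_A^H$ contain objects which are finitely presented and not flat over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:step} gives a chain $(H_0,C_0)\subseteq(H_1,C_1)\subseteq\cdots$, with $C_i=H_i/I_i$. Put $H:=\bigcup_iH_i$ and $C:=H/\bigcup_iI_i$. Then (i) holds, and $C$ is the union of its subcoalgebras $C_i$. The matrix of an augmented $C$-comodule has its entries in some $C_i$, so the comodule has a cover over $(H_{i+1},C_{i+1})$, and thus over $(H,C)$. Part (ii) now follows from Proposition~\ref{prop:coflat} and Theorem~\ref{thm:Tak}.

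Let $M$ be negative for $(H_0,C_0)$. A $C$-colinear map $M\to H$ has its image in some $H_i$ and is $C_i$-colinear, as $C_i\subseteq C$. It vanishes by Proposition~\ref{prop:step}\,(iii), which proves (iii). Applying the first assertion of Proposition~\ref{prop:coflat} twice, we find an exact sequence $X'\to X\to M\to0$ of $C$-comodules in which $X'$ and $X$ are finite-dimensional $H$-comodules. Proposition~\ref{prop:nonflat} then gives (iv).
\end{proof}

\subsection{The projective line}
It remains to provide a starting pair. Let $\mathbf{B}\subseteq\mathrm{SL}_2$ be the group scheme of matrices $\left(\begin{smallmatrix}\alpha&\beta\\0&\alpha^{-1}\end{smallmatrix}\right)$. The standard representation gives Hopf algebra surjections
\[
H_0:=F_2\longrightarrow\cO(\mathrm{SL}_2)\longrightarrow C_0:=\cO(\mathbf{B}).
\]
Let $M$ be the one-dimensional $C_0$-comodule with matrix $\alpha^{-1}$.

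\begin{lemma}
\label{lem:P1}
The comodule $M$ is negative for $(H_0,C_0)$.
\end{lemma}

\begin{proof}
The first surjection makes $H_0$ a rational $\mathrm{SL}_2$-module. A colinear map $M\to H_0$ is the same as a vector $y\in H_0$ on which $\mathbf{B}$ acts through $\alpha^{-1}$. For a linear form $\xi$ on $H_0$, the regular function $x\mapsto\xi(xy)$ on $\mathrm{SL}_2$ is right invariant under the unipotent radical of $\mathbf{B}$. It is therefore a polynomial in the first column of $x$. This polynomial is homogeneous of degree $-1$, hence zero. So $y=0$.
\end{proof}

We can now answer (Q1) and (Q2).

\begin{theorem}
\label{thm:main}
Over any field, there are a Hopf algebra $H$ with bijective antipode and a right coideal subalgebra $A\subseteq H$ such that
\begin{enumerate}
\item $H$ is a residually finite-dimensional domain;
\item $H$ is free as a left $A$-module and not flat as a right $A$-module;
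\item both ${}_A\cM^H$ and $\cM_A^H$ contain objects which are finitely presented and not flat over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:embedding} to the pair of Lemma~\ref{lem:P1}. The resulting algebra $H$ is of the kind considered in Lemma~\ref{lem:rfd}. All claims follow, except that $H$ is so far only known to be a projective generator as a left $A$-module.

To obtain freeness, let $\kappa:=\dim H$, and replace $H$ by $H\otimes K$, where $K$ is the commutative polynomial Hopf algebra on $\kappa$ primitive generators. This is again a residually finite-dimensional domain. It contains $A$ as a right coideal subalgebra, and Hopf modules over $H$ are Hopf modules over $H\otimes K$. On either side, it is a direct sum $H^{(\kappa)}$ of copies of the $A$-module $H$, so it is not right flat. On the left, $H$ is a generator, whence $H^{(\kappa)}\cong A^{(\kappa)}\oplus P$ for a projective module $P$ with at most $\kappa$ generators. By Eilenberg's swindle, $A^{(\kappa)}\oplus P\cong A^{(\kappa)}$.
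\end{proof}

\begin{remark}
For this example, Takeuchi's equivalence holds for right Hopf modules and fails for left ones. Indeed, the fibre functor $N\mapsto N/A^+N$ on ${}_A\cM^H$ is not exact: it takes the injection $a\mapsto af$ from the proof of Proposition~\ref{prop:nonflat} to the transpose of $\varphi$, whose kernel is $M^*$. In particular, the left and the right bijection in Theorem~\ref{thm:Tak} involve different sets of subalgebras.
\end{remark}

\section{Hopf modules over two-sided quantum homogeneous spaces}
\label{sec:twosided}

Under faithful flatness on both sides there are no negative comodules, so (Q3) requires a different obstruction to projectivity. We obtain it from a nilpotent endomorphism of the fibre. In \S\ref{sec:small} and \S\ref{sec:bilinear}, the base field is $\C$ and $q$ is a primitive cube root of unity.

\subsection{A coideal subalgebra of the small quantum group}
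\label{sec:small}
Put $\mu:=3/4$ and $\nu:=\mu/(2+q)$. In suitably scaled generators, the small quantum group of $\mathfrak{sl}_2$ at a cube root of unity is the finite-dimensional Hopf algebra $\fu$ generated by $g,x,y$, with
\begin{gather*}
g^3=1,\qquad x^3=y^3=0,\qquad gx=qxg,\qquad gy=q^2yg,\qquad yx-qxy=\nu(1-g^2),\\
\Delta g=g\otimes g,\qquad\Delta x=x\otimes1+g\otimes x,\qquad\Delta y=y\otimes1+g\otimes y.
\end{gather*}
It acts on $V=\C^3$ by the first three of the matrices
\[
g=\begin{pmatrix}1&0&0\\0&q^2&0\\0&0&q\end{pmatrix},\quad
x=\begin{pmatrix}0&0&0\\0&0&1\\0&0&0\end{pmatrix},\quad
y=\begin{pmatrix}0&0&0\\0&0&0\\0&\mu&0\end{pmatrix},\qquad
E=\begin{pmatrix}1&0&0\\0&0&1\\0&-q^2&0\end{pmatrix},
\]
and the bilinear form $V\otimes V\to\C$ with matrix $E$ is $\fu$-linear.

Let $b:=g+x+y$ and $\Lambda:=\C[b]\subseteq\fu$. Then $\gve(b)=1$ and $\Delta b=g\otimes b+(x+y)\otimes1$, so that $\Delta\Lambda\subseteq\fu\otimes\Lambda$. Coideal subalgebras of this kind, including non-semisimple ones, are known; see \cite{ShiSug} for their classification. We verify directly what we need.

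\begin{lemma}
\label{lem:cubic}
The minimal polynomial of $b$ is $(X-1)(X+\frac12)^2$. Both $V$ and $V^*$ are free $\Lambda$-modules of rank one.
\end{lemma}

\begin{proof}
Expand $b^3$, collecting the words with the same letters. Since $1+q+q^2=0$, the words involving both $g$ and $x$ but not $y$ sum to zero, and so do those involving both $g$ and $y$ but not $x$. The relations further give
\[
x^2y+xyx+yx^2=\mu x,\qquad xy^2+yxy+y^2x=\mu y,
\]
while the six words involving all three letters sum to
\[
g\big((2+q^2)xy+(2+q)yx\big)=\mu g(1-g^2)=\mu(g-1).
\]
Altogether, $b^3=1+\mu(b-1)$, which is $(b-1)(b+\frac12)^2=0$. On $V$, the element $b$ acts as the direct sum of $1$ and $\left(\begin{smallmatrix}q^2&1\\ \mu&q\end{smallmatrix}\right)$. The second block is not scalar and has trace $-1$ and determinant $\frac14$. So $b$ has the stated minimal polynomial already on $V$ and on $V^*$, and its degree equals $\dim V$.
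\end{proof}

\subsection{The quantum group of a bilinear form}
\label{sec:bilinear}
Let $\cB(E)$ be the Hopf algebra of Dubois-Violette and Launer \cite{DVL}. It is generated by the entries of the matrix $u$ of a three-dimensional comodule, subject to
\[
E^{-1}u^\T Eu=1=uE^{-1}u^\T E.
\]
By a theorem of Bichon \cite[Thm.~1.1]{Bic}, its category of comodules is equivalent to that of $\cO_p(\mathrm{SL}_2)$, where $p^2+\mathrm{tr}(E^\T E^{-1})p+1=0$. In our case, the trace is $1-q-q^2=2$, so $p=-1$. As $\cO_{-1}(\mathrm{SL}_2)$ is cosemisimple, so is $\cB(E)$.

Sending $u$ to the matrix coefficients of $V$ defines a Hopf algebra map $\cB(E)\to\fu^*$, since the bilinear form is $\fu$-linear. Consider the maps
\begin{equation}
\label{eq:chain}
F_3\longrightarrow\cB(E)\longrightarrow\fu^*\longrightarrow C:=\Lambda^*,
\end{equation}
of which the first sends $v_0$ to $u$ and the last is restriction. The last one is a coalgebra map, and its kernel is a left ideal because $\Delta\Lambda\subseteq\fu\otimes\Lambda$. The coefficients of the faithful $\Lambda$-module $V$ span $C$. Hence both $(\cB(E),C)$ and $(F_3,C)$ are pairs.

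\begin{theorem}
\label{thm:twosided}
Let $H$ be the cosemisimple Hopf algebra $\cB(E)$ or the residually finite-dimensional domain $F_3$, and let $A:=\coC H$, with $C$ as in \eqref{eq:chain}. Then
\begin{enumerate}
\item $H$ is free of rank three both as a left and as a right $A$-module;
\item both ${}_A\cM^H$ and $\cM_A^H$ contain objects which are finitely presented and not flat over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
In either case, $V$ is an $H$-comodule, whose matrix we call $u$. Left and right $C$-comodules are the same as modules over the commutative algebra $\Lambda$.

(i) By Lemma~\ref{lem:cubic}, there are a column $\gamma\in V$ and a row $\xi\in V^*$ which generate these modules freely. Evaluation at $\gamma$ is thus a bijection $\Hom^C(V,H)\to H$. By Lemma~\ref{lem:flat} and the bijectivity of $S$, the map $h\mapsto h\gamma$ is then a bijection from $\{h\in H^{1\times3}\mid\nabla_\dd h=0\}$ onto $H$. Since $\dd(hu)=(\nabla_\dd h)u$, this set of rows is $A^{1\times3}u^{-1}$. So the entries of $u^{-1}\gamma$ form a basis of $H$ as a left $A$-module.

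Similarly, the left $C$-colinear maps $V^*\to H$ are given by the columns $h$ with $\bar h_{i(1)}\otimes h_{i(2)}=\sum_j\bar u_{ij}\otimes h_j$, and $h\mapsto\xi h$ is a bijection from the set of these columns onto $H$. The condition reads $\dd h=\varpi_\dd(\bar u)h$, which by \eqref{eq:du} is equivalent to $\dd(u^{-1}h)=0$, that is, to $h\in uA^{3\times1}$. So the entries of $\xi u$ form a basis of $H$ as a right $A$-module.

(ii) Let $\varphi\in\End^C(V)=\Lambda$ be the action of $(b-1)(b+\frac12)$. Then $\varphi\neq0$ and $\varphi^2=0$. Put $f=u^{-1}\varphi u$ as in \eqref{eq:f}, and suppose that $L_\varphi$ or $N_\varphi$ is flat. Being finitely presented, it is then projective. The image of multiplication by $f$ is consequently a direct summand of a free module, and so
\begin{equation}
\label{eq:regular}
fsf=f\qquad\text{for some }s\in M_3(A).
\end{equation}
The map $F_3\to\cB(E)$ preserves $f$ and $C$-coinvariants. It therefore suffices to refute \eqref{eq:regular} for $H=\cB(E)$.

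In this case, there is a linear form $\chi$ on $H$, the Haar integral, with $\chi(1)=1$ and $h_{(1)}\chi(h_{(2)})=\chi(h)1$. Put $s':=usu^{-1}$ and $\psi:=\chi(s')\in M_3(\C)$. Equation \eqref{eq:regular} says that $\varphi s'\varphi=\varphi$, whence $\varphi\psi\varphi=\varphi$. Now consider
\[
\Delta(s')\,u_{[1]}=u_{[1]}u_{[2]}\,\Delta(s)\,u_{[2]}^{-1},
\]
and apply the left $H$-linear projection $H\to C$ to the first tensor factor and $\chi$ to the second. The left hand side becomes $\psi\bar u$ by invariance of $\chi$. The right hand side becomes $\bar u\psi$ because the entries of $s$ lie in $\coC H$. Thus $\psi\in\End^C(V)=\Lambda$. As $\Lambda$ is commutative, we obtain $\varphi=\varphi^2\psi=0$, a contradiction.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:twosided}, we have $H/HA^+=C$, since the former maps onto the latter and both have dimension three. This coalgebra is not cosemisimple. Cosemisimplicity of the stabiliser, a standard sufficient condition for faithful flatness \cite{MueSchn}, is thus not necessary even if $H$ is cosemisimple. The example also shows that the assumption of finite global dimension cannot be dropped from \cite[Thm.~8.6]{Skr25a}.
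\end{remark}

\begin{remark}
\label{rem:rank}
There is no such example of rank at most two, over any field. Indeed, $C=H/HA^+$ would then have dimension at most two, and by Theorem~\ref{thm:Tak} each object of $\cM_A^H$ is of the form $Y\bx_CH$. If $C$ is cosemisimple, then $Y$ is a direct summand of a direct sum of copies of $C$, and $C\bx_CH\cong H$ is free. Otherwise, $C^*$ is the algebra of dual numbers, so $Y$ is an extension of two direct sums of copies of $\Bbbk$, and $\Bbbk\bx_CH=A$. In both cases, $Y\bx_CH$ is projective. For ${}_A\cM^H$, apply this to $H^{\mathrm{op}}$.
\end{remark}

\subsection{Symmetry in the cosemisimple case}
Although projectivity can fail for cosemisimple Hopf algebras, the asymmetry of Theorem~\ref{thm:main} cannot occur for them. Here, $\Bbbk$ is again arbitrary.

\begin{proposition}
\label{prop:coss}
If a cosemisimple Hopf algebra $H$ is left faithfully flat over a right coideal subalgebra $A$, then it is right faithfully flat over $A$.
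\end{proposition}

\begin{proof}
Let $C=H/HA^+$, and let $X$ range over the finite-dimensional $H$-comodules. The functor $-\bx_CH$ is exact and faithful by Theorem~\ref{thm:Tak}. By \eqref{eq:adj} and cosemisimplicity, each $X$ is therefore projective in $\cM^C$, and each finite-dimensional $C$-comodule is a quotient of some $X$.

Put $a(X):=\dim\Hom^C(X,\Bbbk)$ and $m(X):=\dim\Hom^C(\Bbbk,X)$. Since $\Bbbk$ is simple and projective in $\cM^C$, the first number counts the trivial direct summands of $X$, and the second its trivial composition factors. Thus $a(X)\leq m(X)$. Moreover, $a(X)=m(X^\vee)$ by \eqref{eq:adj}, and $X^{\vee\vee}\cong X$ because $S^2$ preserves each simple subcoalgebra of $H$ \cite{Lar}. It follows that
\[
m(X)\geq a(X)=m(X^\vee)\geq a(X^\vee)=m(X).
\]
Hence $X$ is the direct sum of a trivial $C$-comodule and one without trivial composition factors. This property passes to quotients, so $\Bbbk$ is injective in $\cM^C$. By \eqref{eq:adj}, every $X^\vee$ is then injective, and so is $H$, being a direct sum of such comodules.

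Finally, let $Y$ be a simple $C$-comodule. A surjection $X\to Y$ yields a non-zero map $\Bbbk\to X^\vee\otimes Y$, which splits. A retraction corresponds to a non-zero map $Y\to X^{\vee\vee}$, so $Y$ embeds into $H$. Therefore $H$ is an injective cogenerator of $\cM^C$, and Theorem~\ref{thm:Tak} applies.
\end{proof}

\end{document}
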